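\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{{\rm E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Kernel/Metric Correspondence of Nonlinear Fractional Systems: Rigidity and Exact Einstein Bulks}

\vspace{16pt}
{\bf ABSTRACT}

\vspace{12pt}
\begin{minipage}{4.6in}
We extend the kernel/metric correspondence to elliptic systems driven by fractional Brownian motion with $1/4<H<1$. The bulk is always asymptotically AdS, and we compute its first correction in closed form. It is exactly AdS for two exponents $H\ge1/2$ if and only if the noise fields commute. For degenerate noise the Einstein equation selects the exponent: every Damek--Ricci space is an exact bulk for some $H>1/2$ and some $H<1/2$, while the same system is never Einstein at $H=1/2$.
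\end{minipage}
\end{center}

\section{Introduction}

Sato~\cite{sato} applied the kernel metric of information geometry to data obeying $d\hat x_i=\sigma_i\hat x_i\,dB^i$, where $B$ is fractional Brownian motion with Hurst exponent $H>1/2$. He observed an AdS-like scaling. A formal comparison at first order in $1-H$ then gave one time scale at which the correspondence does not depend on $H$.

That model is Gaussian in logarithmic coordinates, and the hyperbolic metric of a Gaussian family is a classical consequence of symmetry~\cite{egj}. AdS also arises from normalized flowed fields~\cite{ay} and from instantons, where the Einstein equation survives first-order perturbations of the boundary~\cite{bnt}. Fisher metrics of heat kernels at a fixed time are studied in~\cite{ck,cj}. For fractional equations, small-time expansions of expectations and densities are known~\cite{bc,bo,ina1}. We know of no earlier determination of the bulk geometry for non-Gaussian fractional systems.

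We treat systems $dX=\sum_aV_a(X)\,dB^a$, with a normalized kernel and with time as a bulk coordinate. For elliptic systems in dimension $n$ we prove that the bulk metric $G$ is asymptotically AdS, with scalar curvature
\[
\Scal G=-\frac{n+1}{2}+\frac{t^{2H}}{n}\Big(\frac{n+3}{3}R+(n-1)J_H\Sigma\Big)+O(t^{4H}).
\]
Here $R$ is the scalar curvature of the boundary, $\Sigma\ge0$ measures the failure of the $V_a$ to be Killing fields, and $J_H$ is an explicit constant with the sign of $H-\frac12$. For $n\ge2$ we deduce that Sato's model is, up to coordinates, the only elliptic one whose bulk metric is independent of $H$.

We then find exact Einstein bulks with non-commuting noise. They include all complex, quaternionic and octonionic hyperbolic spaces. The closest earlier result is that of Itoh and Satoh~\cite{is}, who recover a Damek--Ricci metric from its own Poisson kernel. Our kernel is defined by the boundary dynamics alone.

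Sections two and three introduce the kernel and the system. Section four treats Brownian noise. Section five treats fractional noise and contains the main results. Section six comments on memory, and section seven concludes.

\section{Kernel and metric in information geometry}

A kernel induces a metric through its mixed second derivative~\cite{aw}. For probability densities $\rho_\theta$ we take the Bhattacharyya kernel~\cite{jkh}:
\begin{equation}
K(\theta,\theta')=\int\sqrt{\rho_\theta\rho_{\theta'}},\qquad
G_{\mu\nu}=4\,\partial_\mu\partial'_\nu K\big|_{\theta'=\theta}
=\int\frac{\partial_\mu\rho\,\partial_\nu\rho}{\rho}.
\end{equation}
Thus $G$ is the Fisher metric, and it does not depend on the coordinates of the data. We will use the Cram\'er--Rao inequality $(\partial_\theta\E\phi)^2\le G_{\theta\theta}\,{\rm Var}\,\phi$.

The next lemma lets us differentiate $G$ without lower bounds on the density. We write $\mathbb D^\infty$ for the smooth functionals of Malliavin calculus.

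\begin{lemma}\label{root}
Let $\theta\mapsto F_\theta\in(\mathbb D^\infty)^n$ be smooth. Suppose that the inverse determinant of its Malliavin matrix is locally bounded in every $L^r$. Let $f(\theta,\xi)$ be the density of $F_\theta$. Then $\theta\mapsto\sqrt{f(\theta,\cdot)}$ is smooth into the Schwartz space, with bounds depending only on the norms in these hypotheses.
\end{lemma}

\begin{proof}
By Malliavin integration by parts~\cite[Sec.~2.1]{nua}, $f_\Psi=f\,\E[\Psi\,|\,F=\xi]$ is a Schwartz function for $\Psi\in\mathbb D^\infty$, and every derivative of $f$ in $(\theta,\xi)$ has this form. For even $l$, H\"older's inequality gives $|f_\Psi|\le f^{1-1/l}(f_{\Psi^l})^{1/l}$. Hence $|\partial^\alpha f|\le C_{\alpha,\delta}f^{1-\delta}$ for every $\delta\in(0,1)$. By the chain rule, each derivative of positive order of $\sqrt{f+\epsilon}$ is bounded by $Cf^{1/4}$, uniformly in $\epsilon$. Let $\epsilon\to0$.
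\end{proof}

\section{Description of the system}

Let $B$ be $d$-dimensional fractional Brownian motion with $H\in(\frac14,1)$. Consider
\begin{equation}\label{sde}
dX_t=\sum_{a=1}^dV_a(X_t)\,dB^a_t,\qquad X_0=x\in\R^n,
\end{equation}
in the Young or geometric rough path sense~\cite{fv}. Except in section~\ref{exact}, the $V_a$ are bounded with all their derivatives, and
\[
h^{-1}=\sum_aV_a\otimes V_a
\]
is uniformly positive definite. We call $h$ the boundary metric. Traces, $\nabla$, $\Ric$ and the scalar curvature $R$ refer to $h$. Put
\begin{gather*}
b=\tfrac12\sum_a\nabla_{V_a}V_a,\qquad W_{ab}=[V_a,V_b],\qquad S_a=\tfrac12\mathcal L_{V_a}h,\\
\Sigma=\sum_a\big((\tr S_a)^2+2|S_a|^2\big).
\end{gather*}
The bulk has coordinates $\theta=(x,z)$ with $z=t^H$, and $\rho_\theta$ is the density of $X_t$. The index $0$ refers to $z$. AdS means Euclidean AdS, that is, real hyperbolic space.

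Suppose first that the $V_a$ commute. Their flows define a transitive action of $\R^d$. The stabilizer is connected because $\R^n$ is simply connected, so it is a linear subspace. Its orthogonal complement gives global coordinates in which the solution is $y+\tilde B_t$, with $\tilde B$ an $n$-dimensional fractional Brownian motion. This is the model of~\cite{sato}, with $\hat x_i=e^{\sigma_iy_i}$. A Gaussian integral gives
\begin{equation}\label{ads}
K=\Big(\frac{2zz'}{z^2+z'^2}\Big)^{n/2}e^{-|y-y'|^2/4(z^2+z'^2)},\qquad
G=\frac{2n\,dz^2+|dy|^2}{z^2}.
\end{equation}
At equal times $K$ is the Gaussian kernel of~\cite{sato}, with twice the width and normalized to $1$ on the diagonal. The metric is AdS for all $t$ and $H$.

In general, let $X^z$ solve (\ref{sde}) with the fields $zV_a$, $z\in\R$. By self-similarity $X^z_1$ has the law of $X_t$ when $z=t^H$. Put $Y=(X^z_1-x)/z$. We use two standard facts. The map $(x,z)\mapsto X^z_1$, and hence $Y$, is smooth into $(\mathbb D^\infty)^n$~\cite{cll,ina2,boz}. The inverse Malliavin matrix of $Y$ has all moments, locally uniformly in $(x,z)$ up to $z=0$~\cite[Sec.~3]{boz}. So Lemma~\ref{root} applies to the density $f(x,z,\xi)$ of $Y$.

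Since $\rho_{x,z}(y)=z^{-n}f(x,z,(y-x)/z)$, the tensor $\bar G=z^2G$ is
\begin{equation}\label{gbar}
\bar G_{\mu\nu}=\int\frac{D_\mu f\,D_\nu f}{f}\,d\xi,\quad
D_i=z\partial_{x_i}-\partial_{\xi_i},\quad D_0=z\partial_z-\xi\cdot\partial_\xi-n.
\end{equation}
By the lemma it is smooth across $z=0$. There $f$ is Gaussian with covariance $h^{-1}$, so $\bar G=2n\,dz^2+h$. The symmetry $B\to-B$ gives $f(x,-z,\xi)=f(x,z,-\xi)$, so $\bar G$ is invariant under $z\to-z$. The formula for the curvature under a conformal change now yields the following.

\begin{theorem}\label{ah}
The tensor $z^2G$ extends smoothly and evenly across $z=0$, where it equals $2n\,dz^2+h$. The sectional curvatures of $G$ are $-\frac1{2n}+O(z^2)$.
\end{theorem}

\section{Brownian fluctuation and kernel}

Let $H=\frac12$, so that $t=z^2$ and the generator is $L=\frac12\Delta+b$. Put $\zeta=\exp_x^{-1}y$. Near the diagonal, the density with respect to Riemannian volume has the classical expansion~\cite{mol}
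\[
-\log\rho\sim\frac{|\zeta|^2}{2t}+\frac n2\log2\pi t+\frac12\log\Theta-\int_x^yb^\flat+\sum_{l\ge1}t^lu_l(x,y).
\]
Here $\Theta=1-\frac16\Ric(\zeta,\zeta)+O(|\zeta|^3)$ is the Jacobian of $\exp_x$, the integral is along the geodesic, and the $u_l$ are smooth.

We use $G=-\E\,\nabla_\theta^2\log\rho$. Since $\rho\nabla^2\log\rho=\nabla^2\rho-4\,d\sqrt\rho\otimes d\sqrt\rho$, Lemma~\ref{root} allows us to expand at fixed $\xi$ and integrate term by term. We have
\begin{gather*}
\nabla_x\tfrac12|\zeta|^2=-\zeta,\qquad
\nabla_x^2\tfrac12|\zeta|^2=h-\tfrac13{\rm Rm}(\cdot,\zeta,\zeta,\cdot)+O(|\zeta|^3),\\
L_y|\zeta|^2=n+2\langle b,\zeta\rangle+2\langle\nabla_\zeta b,\zeta\rangle-\tfrac13\Ric(\zeta,\zeta)+O(|\zeta|^3).
\end{gather*}
Dynkin's formula gives $\E\zeta=tb+O(t^2)$, $\E\,\zeta\otimes\zeta=th^{-1}+O(t^2)$ and
\[
\E|\zeta|^2=nt+t^2\big(|b|^2+\dv b-\tfrac16R\big)+O(t^3).
\]
On the diagonal, the $x$-Hessian of $\frac12\log\Theta-\int_x^yb^\flat$ is $\nabla^sb-\frac16\Ric$, where $\nabla^sb=\frac12\mathcal L_bh$. Therefore
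\begin{equation}\label{bm}
\begin{gathered}
G_{ij}=\big(t^{-1}h+\nabla^sb-\tfrac12\Ric\big)_{ij}+o(1),\qquad G_{ti}=t^{-1}b_i+O(1),\\
G_{tt}=\frac{\E|\zeta|^2}{t^3}-\frac{n}{2t^2}+O(1)
=\frac n{2t^2}+\frac{|b|^2+\dv b-R/6}{t}+O(1).
\end{gathered}
\end{equation}
For surfaces with $b=0$, the first formula agrees with~\cite{cj}.

\section{The fractional case}

\subsection{Kernel near the boundary}

We compare a general $H$ with $H=\frac12$ at the same $z$. Let
\[
m(t)=\E B^1_tB^1_1=\tfrac12\big(1+t^{2H}-(1-t)^{2H}\big),\qquad
\omega(f,g)=\tfrac12\int_0^1(f\,dg-g\,df).
\]
Put $A^{ab}=\omega(B^a,B^b)$ and $N^a=\omega(m,B^a)=\int_0^1(m-\frac12)\,dB^a$. With $\gamma_H=\Gamma(2H)^2/\Gamma(4H)$, define
\begin{align}
\alpha_H&=\E(A^{12})^2=\frac H2\Big(\gamma_H+\frac1{4H-1}\Big)-\frac14,\label{alpha}\\
\mu_H&=\frac12\int_0^1t^{2H}dm-\frac14=\frac{H\gamma_H}4-\frac18,\nonumber\\
\beta_H&=\frac14\Big(\alpha_H-\frac14\Big)-\mu_H=\frac H8\Big(\frac1{4H-1}-\gamma_H\Big),\nonumber\\
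\nu_H&=\E(N^1)^2,\qquad J_H=\frac1{12}-\nu_H.\nonumber
\end{align}
Formula (\ref{alpha}) is the known value of $\E(\int_0^1B^1dB^2)^2$, minus $\frac14$; see~\cite{bc} and \cite[Lemma 3.1]{ntu}.

For a uniform partition of $[0,1]$, the covariances $C_{ij}$ of the increments of $B^1$ satisfy $\sum_jC_{ij}=\Delta_im$. Hence
\[
\sum_{i,j}\phi_i\phi_jC_{ij}=\sum_i\phi_i^2\Delta_im-\sum_{i<j}(\phi_i-\phi_j)^2C_{ij}.
\]
Taking $\phi=m-\frac12$ and refining the partition gives
\begin{equation}\label{J}
J_H=H(2H-1)\iint_{0<u<v<1}(v-u)^{2H-2}\big(m(v)-m(u)\big)^2du\,dv.
\end{equation}
The passage to the limit is dominated, because $m$ is H\"older of order $\min(2H,1)$ and $6H>1$.

Fix $x$ and choose linear coordinates with $h(x)=I$. The Taylor expansion of $Y$ is $Y_1+zY_2+z^2Y_3+O(z^3)$, where
\[
Y_l=\sum (V_{a_1}\cdots V_{a_l}\,{\rm id})(x)\,\mathbf B^{a_1\dots a_l}
\]
and the $\mathbf B^{a_1\dots a_l}$ are the iterated integrals on $[0,1]$. Put $\lambda_a=k\cdot V_a(x)$, and let $\E_\lambda$ be expectation after the shift $B\to B+\lambda m$. By the Cameron--Martin formula, the Taylor coefficients of $f$ have Laplace transforms given by
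\begin{equation}\label{lap}
e^{|k|^2/2}\,\E_\lambda\Big[1+z\,k\cdot Y_2+z^2\big(k\cdot Y_3+\tfrac12(k\cdot Y_2)^2\big)+\cdots\Big].
\end{equation}

Now $k\cdot Y_2$ is a polynomial in $B_1$ plus $\frac12\sum(k\cdot W_{ab})A^{ab}$. The reversal $B_t\to B_1-B_{1-t}$ preserves the law and the endpoint of $B$ and changes the sign of $A$, so $\E[A|B_1]=0$. The first-order term of (\ref{lap}) is therefore independent of $H$.

The shift sends $A^{ab}$ to $A^{ab}+\lambda_aN^b-\lambda_bN^a$, and $\sum_a\lambda_a\,k\cdot W_{ab}=S_b(k,k)$. So, up to terms independent of $H$,
\[
\tfrac12\E_\lambda(k\cdot Y_2)^2=\frac{\alpha_H}4\sum_{a,b}(k\cdot W_{ab})^2+\frac{\nu_H}2\sum_aS_a(k,k)^2.
\]
In the triple integral, the three ways of pairing two factors of $B$ give
\[
\E_\lambda\mathbf B^{abc}=\tfrac16\lambda_a\lambda_b\lambda_c+(\tfrac14+\mu_H)(\delta_{ab}\lambda_c+\lambda_a\delta_{bc})-2\mu_H\delta_{ac}\lambda_b.
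\]
The part of $\E_\lambda\,k\cdot Y_3$ which depends on $H$ is thus $\mu_H\sum_{a,b}\lambda_b\,k\cdot[V_a,W_{ab}]$. Finally,
\[
\tfrac12(\mathcal L_{V_a}^2h^{-1})(k,k)=\sum_b\big(\lambda_b\,k\cdot[V_a,W_{ab}]+(k\cdot W_{ab})^2\big).
\]
Collecting the terms, we obtain $f^H=f^{1/2}+z^2\psi+O(z^3)$, where
\begin{gather}
\int e^{k\cdot\xi}\psi\,d\xi=e^{|k|^2/2}\Big(Q_H(k,k)-\frac{J_H}2\sum_aS_a(k,k)^2\Big),\label{psi}\\
Q_H=\frac{\mu_H}2\sum_a\mathcal L_{V_a}^2h^{-1}+\beta_H\sum_{a,b}W_{ab}\otimes W_{ab}.\label{Q}
\end{gather}

\subsection{Metric of the bulk}

Equation (\ref{psi}) gives
\[
\int\psi=0,\qquad\int\xi_i\xi_j\psi=2(Q_H)_{ij},\qquad\int|\xi|^4\psi=(4n+8)\tr Q_H-4J_H\Sigma.
\]
At $z=0$ we have $D_if/f=\xi_i$ and $D_0f/f=\sigma:=|\xi|^2-n$. We vary (\ref{gbar}) and integrate by parts. The coefficients of $z^2$ in $\bar G_{ij}$ and $\bar G_{00}$ change by
\[
-\int(\xi_i\partial_j\psi+\xi_j\partial_i\psi+\xi_i\xi_j\psi)=-2(Q_H)_{ij}
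\]
and
\begin{align*}
\int\big(2\sigma(2-n-\xi\cdot\partial_\xi)\psi-\sigma^2\psi\big)
&=\int\big((2n+8)|\xi|^2-|\xi|^4\big)\psi\\
&=8\tr Q_H+4J_H\Sigma.
\end{align*}
Put $\chi=\dv b-\frac16R+2\tr Q_H+J_H\Sigma$. Adding (\ref{bm}) and using evenness, we find
\begin{equation}\label{metric}
\begin{aligned}
\bar G_{ij}&=h_{ij}+z^2\big(\nabla^sb-\tfrac12\Ric-2Q_H\big)_{ij}+O(z^4),\\
\bar G_{0i}&=2zb_i+O(z^3),\\
\bar G_{00}&=2n+4z^2(|b|^2+\chi)+O(z^4).
\end{aligned}
\end{equation}

To find the curvature, move $x$ along the flow of $b$ for time $z^2$. This turns $|dx+2zb\,dz|_h^2$ into $h-2z^2\nabla^sb+O(z^4)$. Then put $r=\sqrt{2n}\,z(1+z^2\chi/2n)$. In the new coordinates,
\begin{gather*}
G=2n\,r^{-2}\hat g,\qquad\hat g=dr^2+h+r^2g_2+O(r^3),\\
2n\,g_2=\frac\chi nh-\nabla^sb-\tfrac12\Ric-2Q_H.
\end{gather*}
Both $b$ and $Q_H$ cancel from the trace, which is $2n\tr g_2=J_H\Sigma-\frac23R$. Moreover $\Scal\hat g=R-2\tr g_2+O(r)$ and $\hat\Delta r=r\tr g_2+O(r^2)$. Hence
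\begin{align*}
2n\Scal G&=r^2\Scal\hat g+2n\,r\hat\Delta r-n(n+1)|dr|^2_{\hat g}\\
&=-n(n+1)+r^2\big(R+2(n-1)\tr g_2\big)+O(r^3).
\end{align*}
Since $\Scal G$ is even in $z$, we have proved the following.

\begin{theorem}\label{curv}
For every $H\in(\frac14,1)$ the bulk metric is given by {\rm(\ref{metric})}, and
\begin{equation}\label{scal}
\Scal G=-\frac{n+1}{2}+\frac{z^2}{n}\Big(\frac{n+3}{3}R+(n-1)J_H\Sigma\Big)+O(z^4),
\end{equation}
locally uniformly in $x$.
\end{theorem}

\subsection{Independence of the Hurst exponent}

\begin{lemma}\label{mono}
$J_H$ has the sign of $H-\frac12$. Both $J_H$ and $\beta_H$ are strictly increasing on $[\frac12,1)$.
\end{lemma}

\begin{proof}
The sign follows from (\ref{J}). Put $s=2H$. Then $J_H=s^3(s-1)F(s)$, where
\[
F(s)=\frac18\iint_{0<u<v<1}(v-u)^{s-2}\Big(\int_u^v\big(w^{s-1}+(1-w)^{s-1}\big)dw\Big)^2du\,dv.
\]
This is a positive mixture of exponentials in $s$, so it is log-convex. We have $F(1)=\frac1{12}$ and $F'(1)=\frac32\int_0^1w(1-w)\log w\,dw=-\frac5{24}$. For $1<s<2$ it follows that
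\[
\partial_s\log J_H\ge\frac3s+\frac1{s-1}-\frac52>0.
\]

Next, $16\beta_H=\frac s{2s-1}(1-e^{-\ell})$ with $\ell=\log\Gamma(2s-1)-2\log\Gamma(s)$. Its derivative has the sign of $s(2s-1)\ell'-(e^\ell-1)$. The duplication formula gives
\[
\ell''=\sum_{j\ge0}\big((s-\tfrac12+j)^{-2}-(s+j)^{-2}\big)>0.
\]
Also $\ell(1)=\ell'(1)=0$ and $\ell(2)=\log2$. So on $(1,2)$ we have $e^\ell-1\le2\ell\le2(s-1)\ell'<s(2s-1)\ell'$.
\end{proof}

\begin{theorem}\label{rigid}
Let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] The $V_a$ commute, so the system is that of~\cite{sato} in suitable coordinates.
\item[(b)] The whole bulk is AdS for every $H$.
\item[(c)] For two distinct exponents, not both below $\frac12$, $\Scal G=-\frac{n+1}2+o(z^2)$ at every $x$.
\item[(d)] For two distinct exponents in $[\frac12,1)$, the tensors $\bar G$ agree up to $o(z^2)$ at every $x$.
\end{enumerate}
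If the $V_a$ are periodic under a lattice of rank $n$, or constant outside a compact set, these are also equivalent to:
\begin{enumerate}
\item[(e)] For one exponent $H\ne\frac12$, $G$ has constant sectional curvature near $z=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{ads}), (a) implies all the other statements. Clearly (b) implies (c).

Assume (c). The two values of $J_H$ differ, so (\ref{scal}) gives $\Sigma=R=0$. Thus the $V_a$ are Killing fields. Since $\sum_a|V_a|^2=n$, Bochner's formula gives
\begin{equation}\label{boch}
0=\tfrac12\Delta\sum_a|V_a|^2=\sum_a|\nabla V_a|^2-R.
\end{equation}
So the $V_a$ are parallel, and they commute.

Assume (d). Comparing $\bar G_{ij}$ shows that the two tensors $Q_H$ agree. Comparing $\bar G_{00}$ then gives $\Sigma=0$. Now (\ref{Q}) reduces to $Q_H=\beta_H\sum W_{ab}\otimes W_{ab}$. The two values of $\beta_H$ differ, so every $W_{ab}$ vanishes.

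Assume (e). Then (\ref{scal}) gives
\begin{equation}\label{constraint}
(n+3)R=-3(n-1)J_H\Sigma,
\end{equation}
so $R$ does not change sign. If $n\ge3$, then $h$ is also locally conformally flat. Indeed, the Weyl tensor of $\bar G$ vanishes on both sides of $z=0$. This hypersurface is totally geodesic by evenness, so in a flat conformal chart it is umbilic, hence a piece of a sphere or plane.

These conditions are local. If the fields are constant outside a compact set, we may therefore replace them by the periodic extension from a large cube. In both cases $h$ descends to a torus.

For $n=2$, Gauss--Bonnet gives $R=0$. For $n\ge3$ we use the theorem of Kuiper and Goldman~\cite{gol}: a closed conformally flat manifold with nilpotent holonomy is conformally and finitely covered by a sphere, a Hopf manifold or a flat torus. Only the last is possible here. On the cover $h=u^{4/(n-2)}h_0$ with $h_0$ flat, and $Ru^{(n+2)/(n-2)}=-\frac{4(n-1)}{n-2}\Delta_0u$ has integral zero. Again $R=0$. Since $J_H\ne0$, we get $\Sigma=0$, and (\ref{boch}) gives (a).
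\end{proof}

\subsection{Exact Einstein bulks with non-commuting noise}\label{exact}

We now drop ellipticity. A group of Heisenberg type is $\R^p\oplus\R^q$, $p,q\ge1$, with the product
\[
(x,y)(x',y')=(x+x',\,y+y'+\tfrac12[x,x']).
\]
Here $\langle y,[x,x']\rangle=\langle j_yx,x'\rangle$, and the skew maps $j_y$ satisfy $j_y^2=-|y|^2$. In particular $p\ge2$. Adjoin to its Lie algebra an orthogonal unit vector $T$ with $[T,x]=x/2$ and $[T,y]=y$. The resulting group with its left-invariant metric is a \emph{Damek--Ricci space}. These spaces are Einstein. They include all noncompact rank one symmetric spaces other than the real hyperbolic ones, and infinitely many nonsymmetric spaces~\cite{btv}.

In (\ref{sde}) take the left-invariant fields $V_1,\dots,V_p$ of an orthonormal basis of $\R^p$. This is the fractional Brownian motion on the group introduced in~\cite{bc2}. Started at $(x,y)$, it has at time $t$ the law of
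\begin{equation}\label{orbit}
(x,y)\cdot(z\xi,z^2\eta),\qquad\xi=B_1,\quad\eta=\tfrac12\int_0^1[B,dB].
\end{equation}
Below, the constants $c,C>0$ do not depend on $H$.

\paragraph{The law of the area.}
We follow L\'evy's method for the Brownian area~\cite{levy}. Let $\mathcal H$ be the Cameron--Martin space of one component of $B$ on $[0,1]$. The area is the $L^2$ limit of the areas of the partial sums of any orthonormal expansion of $B$~\cite[Ch.~15]{fv}. In particular $\omega$ is a skew Hilbert--Schmidt form on $\mathcal H$ with squared norm $\alpha_H$.

The function $m$ is a unit vector, and $m^\perp$ consists of the paths vanishing at $1$. The spectral density of $dB$ is $\frac1{2\pi}\Gamma(2H+1)\sin(\pi H)|k|^{1-2H}$. By Cauchy--Schwarz in Fourier space, every $g\in C_c^\infty(0,1)$ lies in $m^\perp$, with
\[
\|g\|^2_{\mathcal H}\le\frac{C}{1-H}\int|\hat g(k)|^2|k|^{1+2H}dk\le\frac{C_g}{1-H}.
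\]
Testing against these functions shows that $\omega$ is nondegenerate on $m^\perp$. So $m^\perp$ has an orthonormal basis $e_l,e_l'$ in which the only nonzero pairings are $\omega(e_l,e'_l)=\tau_l$, with $\tau_1\ge\tau_2\ge\dots>0$. Apply the min-max principle to a fixed $2l$-dimensional subspace of $C_c^\infty(0,1)$ on which $\omega$ is nondegenerate. This gives
\begin{equation}\label{tau}
\tau_l\ge c_l(1-H).
\end{equation}

Rotate each pair so that $\omega(m,e_l)=0$, and put $s_l=\omega(m,e'_l)$. Then
\[
\sum s_l^2=\nu_H,\qquad2\sum(s_l^2+\tau_l^2)=\alpha_H.
\]
Write $B=m\xi+\sum(e_lZ_l+e_l'Z_l')$, with independent standard Gaussian vectors in $\R^p$. Then $\eta=\sum_l[s_l\xi+\tau_lZ_l,Z'_l]$. Since $|j_yx|=|y||x|$, the vector $\eta$ is, given $\xi$ and the $Z_l$, centered Gaussian with covariance $\Lambda I_q$, where
\[
\Lambda=\sum_l|s_l\xi+\tau_lZ_l|^2.
\]
In particular the law of $(\xi,\eta)$ is invariant under $O(p)\times O(q)$.

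We need negative moments of $\Lambda$. Keep more than $2r/p$ terms of the sum and condition on $\xi$. Since Gaussian densities are bounded, (\ref{tau}) gives
\begin{equation}\label{neg}
\E\Lambda^{-r}\le C_r(1-H)^{-2r}\qquad(r>0).
\end{equation}
Also $2\Lambda/\alpha_H$ is a convex combination of $\chi^2_p$ variables with $p\ge2$. So Jensen's inequality gives $\E\Lambda^{-0.9}\le C\alpha_H^{-0.9}$. Put $M_H=\|\Lambda^{-1}\|_{L^{1.01}}$. As $1.01=0.9\cdot0.9+0.1\cdot2$, H\"older's inequality gives
\begin{equation}\label{M}
M_H^{1.01}\le C\alpha_H^{-0.81}(1-H)^{-0.4}.
\end{equation}

\paragraph{Reduction to one number.}
The derivatives of $\eta$ in the $Z'_l$ have Gram matrix $\Lambda I_q$. So the Malliavin determinant of $(\xi,\eta)$ is at least $\Lambda^q$, and Lemma~\ref{root} applies to its density $f$. By (\ref{orbit}), $G$ is left-invariant on the group of translations and dilations.

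Write $\nabla\log f=(u\xi,v\eta)$, where $u$ and $v$ depend only on $|\xi|$ and $|\eta|$. At the identity, the logarithmic derivatives of $\rho$ in the directions $x$ and $y$ are $-\langle x,(u-\frac12vj_\eta)\xi\rangle$ and $-v\langle y,\eta\rangle$. The one in the direction $z$ depends only on $|\xi|$ and $|\eta|$. The three are orthogonal by parity, and $u-\frac12vj_\eta$ is a multiple of an orthogonal matrix. Hence, at the identity,
\[
G=G_x|dx|^2+G_y|dy|^2+G_z\,dz^2
\]
with three positive numbers $G_x,G_y,G_z$. Define
\[
\kappa(H)=\frac{G_yG_z}{4G_x^2}.
\]
In the metric $4G/G_z$ the vector $T=\frac12\partial_z$ has unit length, and the maps $j_y$ defined by this metric satisfy $j_y^2=-\kappa\|y\|^2$. The Ricci eigenvalues along $T$, $\R^p$ and $\R^q$ are then, by the Koszul formula,
\[
-\frac p4-q,\qquad-\frac p4-\frac{(1+\kappa)q}2,\qquad-\frac{(2-\kappa)p}4-q.
\]
So $G$ is Einstein if and only if $\kappa=1$, and in that case $4G/G_z$ is the Damek--Ricci metric.

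\paragraph{Continuity in $H$.}
Let $\eta_k$ be the area of the polygonal approximation with $2^k$ equal steps. Then $\eta_{k+1}-\eta_k=\frac12\sum_i[\Delta_{2i-1}B,\Delta_{2i}B]$, with increments on the finer grid. Increments at lag $l$ have correlation at most $C(1+l)^{2H-2}$ in absolute value. Wick's formula gives
\[
\E|\eta_{k+1}-\eta_k|^2\le C2^{k(1-4H)}\sum_{l=1}^{2^{k+1}}l^{4H-4}\le C(k+1)\big(2^{k(1-4H)}+2^{-2k}\big).
\]
Thus $\eta_k\to\eta$ in $L^2$, locally uniformly in $H$, and the law of $(\xi,\eta)$ is weakly continuous in $H$.

Since $\eta$ lies in the second chaos, its Malliavin norms are controlled by $\alpha_H$. By (\ref{neg}) and Lemma~\ref{root}, $\sqrt f$ is locally bounded in the Schwartz space as $H$ varies. Bounded sets of that space are relatively compact, and weak continuity identifies every limit. So $\sqrt f$, and with it $\kappa$, is continuous on $(\frac14,1)$.

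\paragraph{The two ends of the interval.}
Revealing the $Z_l$ can only increase the Fisher information. Given the $Z_l$, the vector $w=z\xi$ is Gaussian with covariance $z^2I_p$. Given also $w$, the vector $y+z^2\eta$ is Gaussian with mean $y$ and covariance $z^4\Lambda(w/z)I_q$. Since $|\nabla_\xi\sqrt\Lambda|\le\sqrt{\nu_H}$, we obtain
\begin{align*}
G_y&\le\E\Lambda^{-1}\le M_H,\\
G_z&\le2p+2q\,\E\big(2-\xi\cdot\nabla_\xi\log\sqrt\Lambda\big)^2\le C(1+\nu_HM_H).
\end{align*}

Next, translate along a unit vector $e\in\R^p$ and apply Cram\'er--Rao. The statistic $\langle e,\xi\rangle$ gives $G_x\ge1$. The mean of $\langle\eta,[e,\xi]\rangle$ has derivative $\frac12\E|[e,\xi]|^2=q/2$, and its variance is $\E(\Lambda|[e,\xi]|^2)\le C\alpha_H$. So $G_x\ge c/\alpha_H$. Together these give
\[
\kappa(H)\le C(1+\nu_HM_H)\,M_H\min(1,\alpha_H^2).
\]

As $H\to1$, (\ref{alpha}) gives $\alpha_H\le C(1-H)$. By (\ref{M}), $\nu_HM_H\le\alpha_HM_H\le C(1-H)^{-0.2}$. Hence $\kappa\le C(1-H)^{0.6}\to0$.

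As $H\to\frac14$, we have $\alpha_H\to\infty$, so $M_H\to0$. Also $\nu_H$ stays bounded, because $N=\frac12B_1-\int B\,dm$. Again $\kappa\to0$.

\paragraph{The Brownian value.}
Let $H=\frac12$. The density at time $t$ solves $\partial_tf_t=\frac12\sum V_a^2f_t$. By scaling, its entropy is a constant plus $\frac12(p+2q)\log t$. Differentiating at $t=1$ gives $\sum_a\int(V_af)^2/f=p+2q$. Inversion preserves $f$ and exchanges left- and right-invariant fields. The latter generate our translations, so $G_x=(p+2q)/p$.

L\'evy's formula~\cite{levy} gives $\E e^{-k^2\Lambda/2}=\E e^{ik\eta_1}=\cosh(k/2)^{-p/2}$, where $\eta_1$ now denotes the first coordinate of $\eta$. Thus $\E\Lambda=p/8$ and ${\rm Var}\,\Lambda=p/48$. Cram\'er--Rao with $\eta_1$ gives $G_y>8/p$; the inequality is strict because $\eta_1$ is not Gaussian. Hence $\kappa(\frac12)>1$ as soon as
\begin{equation}\label{need}
G_z\ge\frac{(p+2q)^2}{2p}.
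\end{equation}

The statistic $|\xi|^2$ gives $G_z\ge2p$, which proves (\ref{need}) when $2q\le p$. By the dimensions of Clifford modules~\cite{btv}, the only other cases are $(p,q)=(4,3),(8,5),(8,6),(8,7)$. For these we use $|\eta|^2$. Its mean has derivative $pq/2$ and its variance is $pq(3p+2q+4)/96$. So
\[
G_z\ge\frac{24pq}{3p+2q+4}=\frac{144}{11},\ \frac{480}{19},\ \frac{144}5,\ 32
\]
in the four cases. The right side of (\ref{need}) is $\frac{25}2,\frac{81}4,25,\frac{121}4$, respectively. Thus $\kappa(\frac12)>1$ for every group, and the intermediate value theorem gives our last result.

\begin{theorem}\label{dr}
For every group of Heisenberg type there are exponents
\[
\tfrac14<H_-<\tfrac12<H_+<1
\]
at which the whole bulk, for all $t>0$, is a constant multiple of the associated Damek--Ricci Einstein metric. At $H=\frac12$, and for $H$ sufficiently close to $\frac14$ or $1$, the bulk is not Einstein.
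\end{theorem}

\section{Comments on memory}

Consecutive increments of $B$ have correlation $2^{2H-1}-1$, which has the sign of $J_H$. For an elliptic system with $n\ge2$, every bulk of constant scalar curvature satisfies (\ref{constraint}). An Einstein bulk therefore requires $R\le0$ for positively correlated noise, $R=0$ for Brownian noise, and $R\ge0$ for negatively correlated noise.

Memory also reveals structure that Brownian noise hides. Take the $2n$ periodic fields $\cos x_1\,\partial_i$ and $\sin x_1\,\partial_i$, with $n\ge2$. They do not commute. Yet at $H=\frac12$ the solution is standard Brownian motion, and the bulk is AdS. Here $R=0$ and $\Sigma=n+2$, so
\[
\Scal G=-\frac{n+1}2+\frac{(n-1)(n+2)}nJ_H\,t^{2H}+O(t^{4H}).
\]
The bulk is not Einstein at any other exponent. This shows that Theorem~\ref{rigid} needs two exponents in (c), and $H\ne\frac12$ in (e).

\section{Conclusions}

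The kernel/metric correspondence holds asymptotically for every elliptic system (\ref{sde}), and (\ref{metric}) gives its first correction for all $H>\frac14$. For $n\ge2$, independence of the Hurst exponent holds exactly when the noise fields commute, and it then holds at all times. With degenerate noise, special exponents produce further exact Einstein bulks. By (\ref{ads}) and Theorem~\ref{dr}, every rank one symmetric space of noncompact type is, up to scale, the bulk of a fractional system with $H>\frac12$. We have not determined the values of $H_\pm$, or whether they are unique.

\end{document}
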